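\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,top=30mm,bottom=30mm,left=33mm,right=33mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Do}{\mathcal{D}^\circ}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ki}{K_{\mathrm i}}
\newcommand{\Ks}{K_{\mathrm s}}
\newcommand{\Ji}{J_{\mathrm i}}
\newcommand{\Js}{J_{\mathrm s}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\title{Large fluctuations under resetting:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

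\begin{document}
\maketitle

\begin{abstract}
We study when an additive functional of a process under resetting obeys a large deviation principle. A theorem of Zamparo gives the principle under an inequality between two exponents, which prevents the unfinished last cycle from dominating. We replace that inequality by a finiteness assumption and identify the only possible rate function, which need not be convex. We show that the inequality is necessary and sufficient for this function to be Zamparo's. Under a regularity assumption in time, we also give a necessary and sufficient condition for the principle itself. The functional may be vector valued, and the resetting may depend on the trajectory. For the Brownian motion and a large class of reversible Markov processes we prove that the principle holds for every locally bounded observable and every waiting time law. Once a drift is added, it can fail even for an occupation time. Finally, we prove Zamparo's monotonicity conjecture on the Brownian absolute area.
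\end{abstract}

\section{Introduction}

Restarting a process at random times changes the fluctuations of its time-integrated observables \cite{EMS}. For Poissonian resetting, their large deviations were studied in \cite{MST,HMMT}. The competition between trajectories that reset often and trajectories that do not reset was analyzed in \cite{HT}. The interval after the last reset is of particular interest for other protocols, and its effect on the moments of the absolute area has recently been computed in \cite{MC}.

Renewal theory is the natural language for a general protocol. We consider independent and identically distributed \textit{cycles} $(S_n,X_n,Y_n)$, $n\ge1$, each made of a waiting time $S_n>0$, a reward $X_n\in\Rl^d$, and an $\Rl^d$-valued process $\{Y_{n,t}\}_{t\ge0}$ with c\`adl\`ag paths. The three components may depend on one another. Put $T_n:=S_1+\cdots+S_n$ and $\Sigma_n:=X_1+\cdots+X_n$, with $T_0:=0$ and $\Sigma_0:=0$. Put also $N_t:=\max\{n:T_n\le t\}$ and $W_t:=\Sigma_{N_t}$. Our object of study is
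\begin{equation*}
F_t:=W_t+H_t,\qquad H_t:=Y_{N_t+1,A_t},\qquad A_t:=t-T_{N_t}.
\end{equation*}
Here $A_t$ is the age of the unfinished cycle and $H_t$ is its \textit{incomplete reward}. Given copies $B_1,B_2,\ldots$ of a reference process and an $\Rl^d$-valued function $f$ that is locally integrable along their paths, the choice
\begin{equation}
Y_{n,t}:=\int_0^tf(B_{n,\tau})\,d\tau,\qquad X_n:=Y_{n,S_n}
\label{additive}
\end{equation}
makes $F_t$ the time integral of $f$ along the reset process.\footnote{In this model, waiting times equal to zero can be discarded without changing $F_t$ or the exponents $\varphi$ and $\varpi$ below. The assumption $S_n>0$ is therefore no restriction.} We speak of \textit{independent resetting} when (\ref{additive}) holds and $S_1$ is independent of $B_1$.

The large deviations of $W_t$ are well understood \cite{LMZ,Borovkov,Z2}. Those of more general processes with a renewal structure were considered in \cite{KC,LM}, and a recent result for processes with an essentially smooth cumulant generating function is \cite{BB}. The work closest to ours is Zamparo's \cite{Z}, which treats independent resetting with $d=1$. It attaches an exponent $\varphi(k)$ to the complete cycles and an exponent $\varpi(k)$ to the unfinished one. Its main result, Theorem 3.3, says that if $\varpi(k)\ge\varphi(k)$ for all $k$, then $F_t$ satisfies a large deviation principle with rate function $I(w)=\sup_k\{kw+\varphi(k)\}$. The inequality is verified there for three functionals of the Brownian motion and under some general sufficient conditions. Whether it can fail is left open, as is the behavior of $F_t$ if it does. We are not aware of later work on these questions.

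This paper answers them. Theorem \ref{th:main} replaces $\varpi\ge\varphi$ by $\varpi>-\infty$. It identifies the only possible rate function and gives necessary and sufficient conditions for the principle, for the general model above. Theorem \ref{th:rev} removes every hypothesis on the waiting times, and every growth condition on $f$, when the reference process is a Brownian motion or one of many other reversible Markov processes. Its main tool is an inequality of Sa\u{g}lam \cite{Saglam} for non-negative symmetric matrices. The remaining alternatives do occur: we exhibit an occupation time with no large deviation principle, and a functional with a non-convex rate function.

Section \ref{sec:renewal} collects what we need about complete cycles. Section \ref{sec:main} presents the main results. Section \ref{sec:appl} contains the two examples and the proof of a conjecture from \cite{Z} on the absolute area. Section \ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

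\section{Large deviations for renewal-reward processes}
\label{sec:renewal}

Let $\|\cdot\|$ be the Euclidean norm and $\Delta_{w,\delta}$ the open ball with center $w$ and radius $\delta$. For a function $J$, the \textit{lower bound} on a set $G$ and the \textit{upper bound} on a set $C$ are
\begin{equation*}
\liminf_{t\uparrow+\infty}\frac1t\ln\prob\bigg[\frac{F_t}{t}\in G\bigg]\ge-\inf_GJ,\qquad
\limsup_{t\uparrow+\infty}\frac1t\ln\prob\bigg[\frac{F_t}{t}\in C\bigg]\le-\inf_CJ.
\end{equation*}
A \textit{weak large deviation principle} (LDP) with rate function $J$ holds if $J$ is lower semicontinuous and these bounds are true for all open $G$ and all compact $C$. The LDP is \textit{full} if the upper bound is true for all closed $C$. The rate function is \textit{good} if its level sets are compact.

Following \cite{Z}, we set
\begin{equation*}
\varphi(k):=\sup\Big\{\zeta\in\Rl:\Ex\big[e^{\zeta S_1+k\cdot X_1}\big]\le1\Big\},\qquad \D:=\big\{k\in\Rl^d:\varphi(k)>-\infty\big\},
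\end{equation*}
and we write $\Do$ for the interior of $\D$. Clearly $\varphi(0)=0$ and $\varphi<+\infty$. Monotone convergence gives
\begin{equation}
\Ex\big[e^{\varphi(k)S_1+k\cdot X_1}\big]\le1\qquad(k\in\D),
\label{phi}
\end{equation}
and $\varphi$ is concave and upper semicontinuous \cite[Proposition 2.1]{Z}. For $\beta\ge0$ and $x,w\in\Rl^d$ we define
\begin{equation*}
\Upsilon(\beta,x):=\sup_{k\in\D}\big\{k\cdot x+\beta\varphi(k)\big\},\qquad I(w):=\Upsilon(1,w).
\end{equation*}
The function $\Upsilon$ is non-negative, lower semicontinuous, positively homogeneous, and subadditive. The functions $I$ and $-\varphi$ are convex conjugates. If $\Do\ne\emptyset$, then concavity allows us to restrict the supremum to $\Do$.

The next lemma says that $\Upsilon(\beta,x)$ is the cost of collecting a reward $xt$ with complete cycles in a time $\beta t$. It involves the renewal measure $\Ren:=\sum_{n\ge0}\prob[(T_n,\Sigma_n)\in\cdot\,]$. Its content is known \cite{Borovkov,Z2,Z}, and Appendix \ref{app:renewal} gives a short proof.

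\begin{lemma}
\label{lem:renewal}
For any law of the cycles:
\begin{enumerate}[$(i)$]
\item $\int e^{\zeta s+k\cdot x}\,\Ren(ds,dx)<+\infty$ whenever $\zeta<\varphi(k)$;
\item given $\beta\ge0$, $x\in\Rl^d$, and $\epsilon>0$, there is $\gamma>0$ such that, with $n:=\lceil\gamma t\rceil$,
\begin{equation*}
\liminf_{t\uparrow+\infty}\frac1t\ln\prob\big[|T_n-\beta t|<\epsilon t,\ \|\Sigma_n-xt\|<\epsilon t\big]\ge-\Upsilon(\beta,x)-\epsilon.
\end{equation*}
\end{enumerate}
\end{lemma}

\section{Processes under resetting and their large fluctuations}
\label{sec:main}

The unfinished cycle is described by the sub-probability measures and generating functions
\begin{equation*}
Q_t:=\prob[S_1>t,\ Y_{1,t}\in\cdot\,],\qquad q_t(k):=\int e^{k\cdot\eta}\,Q_t(d\eta).
\end{equation*}
Summing over the values of $N_t$, we find
\begin{equation}
\prob\big[T_{N_t}\in ds,\ W_t\in dx,\ H_t\in d\eta\big]=\one_{\{s\le t\}}\,\Ren(ds,dx)\,Q_{t-s}(d\eta).
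\label{joint}
\end{equation}
The exponent of the unfinished cycle is
\begin{equation*}
\varpi(k):=\sup\Big\{\zeta\in\Rl:\sup_{t\ge0}\,e^{\zeta t}q_t(k)<+\infty\Big\}.
\end{equation*}
If $q_t(k)$ is bounded on bounded time intervals, then $\varpi(k)=\liminf_{t\uparrow+\infty}-\frac1t\ln q_t(k)$, which is the definition in \cite{Z}. Otherwise $\varpi(k)=-\infty$. Example \ref{ex:local} explains why we make this distinction.

We also need the local rates
\begin{align*}
\Ki(y)&:=-\lim_{\delta\downarrow0}\liminf_{t\uparrow+\infty}\frac1t\ln Q_t(t\Delta_{y,\delta}),&
\Ks(y)&:=-\lim_{\delta\downarrow0}\limsup_{t\uparrow+\infty}\frac1t\ln Q_t(t\Delta_{y,\delta}).
\end{align*}
They are lower semicontinuous and satisfy $0\le\Ks\le\Ki$. For $Y_1\equiv0$ their values at the origin are the two tail exponents of $S_1$ used in \cite{Z2}. Chernoff's bound gives
\begin{equation}
\Ks(y)\ge k\cdot y+\varpi(k)\qquad(k,y\in\Rl^d).
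\label{chernoff}
\end{equation}
We define $\Ji$ and $\Js$ in the same way, with the law of $F_t$ in place of $Q_t$. That law dominates $Q_t$, so $\Ji\le\Ki$ and $\Js\le\Ks$. The lower bound on open sets holds with any function above $\Ji$, and the upper bound on compact sets holds with any function below $\Js$. A weak LDP holds exactly when $\Ji=\Js$, and this common value is then the rate function \cite[Section 4.1.2]{DZ}.

\subsection{Bounds that require no hypothesis}

The following proposition is proved in Appendix \ref{app:prop}. For independent resetting with $d=1$, part $(i)$ and the two bounds of part $(iii)$ are essentially in \cite{Z}.

\begin{proposition}
\label{prop:general}
For any law of the cycles:
\begin{enumerate}[$(i)$]
\item $\Ji\le I$;
\item $\Ji(w)\le\Upsilon(1-\alpha,w-\alpha y)+\alpha\Ji(y)$ for all $w,y\in\Rl^d$ and $\alpha\in(0,1]$;
\item for all $k\in\Rl^d$,
\begin{equation*}
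-\varphi(k)\le\liminf_{t\uparrow+\infty}\frac1t\ln\Ex\big[e^{k\cdot F_t}\big]\le\limsup_{t\uparrow+\infty}\frac1t\ln\Ex\big[e^{k\cdot F_t}\big]\le-\big(\varphi(k)\wedge\varpi(k)\big),
\end{equation*}
and the last inequality is an equality if $\varpi(k)>-\infty$.
\end{enumerate}
\end{proposition}

We write $g(k):=\lim_{t\uparrow+\infty}\frac1t\ln\Ex[e^{k\cdot F_t}]$ when this limit exists. If $\varpi(k)>-\infty$, then part $(iii)$ shows that $g(k)$ exists and equals $-\varphi(k)$ if and only if $\varpi(k)\ge\varphi(k)$.

\subsection{Necessary and sufficient conditions}

A fluctuation $w$ of $F_t/t$ can be produced by complete cycles alone. It can also be produced by complete cycles followed by one unfinished cycle of length $\alpha t$. This suggests the function
\begin{equation}
J(w):=I(w)\wedge\inf_{\alpha\in(0,1],\ y\in\Rl^d}\big\{\Upsilon(1-\alpha,w-\alpha y)+\alpha\Ks(y)\big\}.
\label{J}
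\end{equation}
We call $y$ \textit{critical} if a single unfinished cycle is strictly the cheapest way to produce it. Precisely, the set $\X$ of critical points consists of those $y$ for which $\Ks(y)<I(y)$ and
\begin{equation*}
\Ks(y)<\Upsilon(1-\alpha,y-\alpha z)+\alpha\Ks(z)\quad\text{for all $(\alpha,z)\in(0,1]\times\Rl^d$ other than $(1,y)$}.
\end{equation*}
Both $J$ and $\X$ are defined through the law of one cycle. We use two hypotheses:
\begin{enumerate}[(H1)]
\item $\Do\ne\emptyset$, and $\varpi(k)>-\infty$ for all $k\in\Do$;
\item for every $\epsilon>0$,
\begin{equation*}
\lim_{\delta\downarrow0}\limsup_{t\uparrow+\infty}\frac1t\ln\sup_{u\in[t,(1+\delta)t]}\prob\big[S_1>u,\ \|Y_{1,u}-Y_{1,t}\|\ge\epsilon t\big]=-\infty.
\end{equation*}
\end{enumerate}
Both hold, with $\D=\Rl^d$, for every functional (\ref{additive}) with bounded $f$, however $S_1$ depends on $B_1$. Our first main result is proved in Appendix \ref{app:main}.

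\begin{theorem}
\label{th:main}
Assume {\upshape(H1)}. Then:
\begin{enumerate}[$(i)$]
\item $J$ is lower semicontinuous, and it is good if $0\in\Do$. The upper bound with $J$ holds on compact sets. If $d=1$ or $0\in\Do$, it holds on all closed sets;
\item if $F_t$ satisfies a weak LDP, then its rate function is $J$;
\item $F_t$ satisfies a weak LDP with rate function $I$ if and only if $\varpi\ge\varphi$ on $\Do$;
\item if $\Ki=\Ks$ on $\X$, then $F_t$ satisfies a weak LDP. Under {\upshape(H2)} the converse is also true.
\end{enumerate}
In particular, if $d=1$ or $0\in\Do$, then every weak LDP for $F_t$ is full.
\end{theorem}

For $d=1$ the case $\Do=\emptyset$ is trivial: then $I\equiv0$, and Proposition \ref{prop:general} gives a full LDP. Thus the ``if'' half of part $(iii)$, together with Proposition \ref{prop:general}, contains the LDP and the formula for $g$ in \cite[Theorem 3.3]{Z}. Also, (\ref{chernoff}) shows that $J(w)\ge\sup_k\{k\cdot w+\varphi(k)\wedge\varpi(k)\}$. Hence part $(i)$ sharpens the upper bound of \cite[Proposition 3.1]{Z}, and it does so strictly in Section \ref{sec:nonconvex}.

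\begin{example}
\label{ex:local}
{\upshape Hypothesis (H1) cannot be dropped. Take $S_1=1$, $f(z)=z$, and $B_{1,t}=\chi\cos(2\pi t)\one_{\{t\le1\}}$ with $\chi$ a Cauchy variable. Then $X_1=0$, $\varphi\equiv0$, and $q_t\equiv0$ for $t\ge1$, so that $\X=\emptyset$. Now $F_t=0$ at integer times, whereas $F_t$ is distributed as $\chi/2\pi$ at the times $t=n+1/4$. Hence $\Ji(1)=+\infty$ and $\Js(1)=0$, and there is no LDP. Here $\liminf_t-\frac1t\ln q_t(k)=+\infty$ for all $k$. So \cite[Proposition 3.1 and Theorem 3.3]{Z} must be read with the local boundedness of $q_t(k)$ that their proofs use. That property holds in the three applications of \cite{Z}.}
\end{example}

With independent resetting and (H2), no rate function other than $I$ is possible. The proof is in Appendix \ref{app:cor}.

\begin{corollary}
\label{cor:indep}
Consider independent resetting under {\upshape(H1)} and {\upshape(H2)}. If $\varpi\ge\varphi$ on $\Do$, then $F_t$ satisfies a weak LDP with rate function $I$. Otherwise it satisfies no weak LDP. The first alternative occurs whenever $f$ is bounded and $\ell:=\lim_{s\uparrow+\infty}-\frac1s\ln\prob[S_1>s]$ exists in $(0,+\infty]$.
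\end{corollary}

\subsection{Reversible dynamics}

Let the reference process be a right-continuous Markov process on a Polish space $E$. We call it \textit{reversible} with respect to a $\sigma$-finite measure $\mu$ if its transition operators form a strongly continuous self-adjoint semigroup on $L^2(\mu)$. We consider two settings:
\begin{enumerate}[(a)]
\item $B_1$ is reversible with respect to $\mu$, and the law of $B_{1,0}$ has a density in $L^2(\mu)$. The function $f$ is any Borel function for which (\ref{additive}) is defined;
\item $B_1$ is a non-explosive solution of $dB_t=-\nabla U(B_t)\,dt+d\xi_t$ in $E=\Rl^m$, started from the origin. Here $\xi$ is a standard Brownian motion, $U$ is of class $C^2$, and $\mu(dx):=e^{-2U(x)}dx$. The function $f$ is Borel and locally bounded.
\end{enumerate}
We ask that the process explores a subexponential volume, in the following sense:
\begin{enumerate}[(H1)]
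\setcounter{enumi}{2}
\item for all $p,\epsilon>0$ there is a Borel function $v:E\to(0,1]$ in $L^2(\mu)$ such that
\begin{equation*}
\sup_{t\ge0}\,e^{-\epsilon t}\,\Ex\big[v(B_{1,t})^{-p}\big]<+\infty.
\end{equation*}
\end{enumerate}
This hypothesis involves neither $f$ nor the waiting times. It holds with $v=1$ when $\mu$ is finite, as for the Ornstein-Uhlenbeck process or a positive recurrent reversible chain. It holds with $v(x)=(1+\|x\|)^{-m}$ for the Brownian motion in $\Rl^m$. Our second main result is proved in Appendix \ref{app:rev}.

\begin{theorem}
\label{th:rev}
Consider independent resetting in setting {\upshape(a)} or {\upshape(b)}, and assume {\upshape(H3)}. Then, for every waiting time law:
\begin{enumerate}[$(i)$]
\item $F_t$ satisfies a weak LDP with rate function $I$, and the LDP is full if $d=1$ or $0\in\Do$;
\item $g(k)$ exists and equals $-\varphi(k)$ for all $k\notin\D\setminus\Do$, and for all $k\in\Rl^d$ if $\mu$ is finite.
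\end{enumerate}
\end{theorem}

In particular, \textit{every locally bounded real observable of the Brownian motion satisfies a full LDP with rate function $I$ under every independent resetting protocol}. For bounded $f$ and an existing tail exponent $\ell$, this could be deduced from \cite[Corollary 3.2]{Z} and the classical asymptotics of Schr\"odinger semigroups \cite{Simon}. In Theorem \ref{th:rev}, by contrast, $f$ may grow and oscillate arbitrarily fast, and $\Ex[e^{k\cdot Y_{1,t}}]$ may be superexponential in $t$ or become infinite in finite time.

\section{Applications}
\label{sec:appl}

Throughout this section $d=1$ and $\xi$ is a standard one-dimensional Brownian motion.

\subsection{An occupation time of the drifted Brownian motion}

Let $B_{1,t}:=t+\xi_t$. This is setting (b) with $U(x)=-x$. Put $b_n:=100^n$ for $n\ge1$, and let $f$ be the indicator of $\bigcup_{n\ge1}[b_n,2b_n]$. Consider independent resetting with $\prob[S_1=20b_n]=p_n$, where $p_n$ is proportional to $e^{-\sqrt{b_n}}$ and $\sum_np_n=1$. The waiting time has moments of all orders and $\ell=0$, so the model belongs to the framework of \cite{Z}.

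\begin{proposition}
In this model $\varpi(1/4)\le-1/8<-1/10\le\varphi(1/4)$, and $F_t$ satisfies no weak LDP.
\end{proposition}

\begin{proof}
The variables $M_\pm:=\sup_{\tau\ge0}\{\pm\xi_\tau-\tau/2\}$ are exponential with mean one, and
\begin{equation*}
\tau/2-M_-\le B_{1,\tau}\le3\tau/2+M_+.
\end{equation*}
So $B_1$ spends a time at most $4b_n+2M_-$ below $2b_n$. It does not reach $b_{n+1}$ by the time $20b_n$ unless $M_+\ge70b_n$. Therefore
\begin{equation*}
\Ex\big[e^{Y_{1,20b_n}/4}\big]\le e^{b_n}\Ex\big[e^{M_-/2}\big]+e^{5b_n-70b_n}\le3e^{b_n}.
\end{equation*}
It follows that $\Ex[e^{-S_1/10+X_1/4}]\le\sum_n3p_ne^{-b_n}\le1$, which gives $\varphi(1/4)\ge-1/10$.

Since $B_{1,\tau}/\tau\to1$, we have $\liminf_nY_{1,2b_n}/b_n\ge1$ almost surely. Hence $q_{2b_n}(1/4)\ge p_ne^{b_n/4-o(b_n)}$, which gives $\varpi(1/4)\le-1/8$. As $f$ is bounded, Corollary \ref{cor:indep} applies.
\end{proof}

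This is an example of the kind sought in \cite{Z}. It also shows that (H3) cannot be omitted from Theorem \ref{th:rev}, and that $\ell=0$ cannot be allowed in the last claim of Corollary \ref{cor:indep}.

\subsection{A non-convex rate function}
\label{sec:nonconvex}

In each cycle a particle picks a speed $c\in\{1,2\}$ with equal probabilities. It moves away from the origin for an exponential time $\sigma$ of rate $c^2$, and then returns at the same speed. Let $B_1$ be its velocity, $f(z)=z$, and $S_1=2\sigma$, so that $F_t$ is its position. Since $X_1=0$, we have $\varphi\equiv0$, and $\Upsilon(\beta,x)$ is $0$ for $x=0$ and $+\infty$ otherwise.

On the event $S_1>t$ we have $Y_{1,t}/t=c\min\{1,2\sigma/t-1\}$. With speed $c$, a value $y\in[0,c]$ thus costs $c(c+y)/2$. Consequently $\Ki=\Ks$, and this function equals $(1+y)/2$ on $[0,1]$, $2+y$ on $(1,2]$, and $+\infty$ elsewhere. Theorem \ref{th:main} gives a full LDP with rate function
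\begin{equation*}
J(w)=\begin{cases}w&\text{if }0\le w\le1,\\2w&\text{if }1<w\le2,\\+\infty&\text{otherwise.}\end{cases}
\end{equation*}
This function is not convex, so it is not the convex conjugate of any function. The reason is that only one cycle is unfinished, so the two speeds cannot be mixed. Reducible Markov chains lose convexity for a similar reason \cite{Daures}.

\subsection{Absolute area of the reset Brownian motion}

Let $z_1<0$ be the largest zero of the derivative of the Airy function $\mathrm{Ai}$, and put $\nu_1:=2^{-1/3}|z_1|$. The description of the rate function of the absolute area in \cite[Lemma 4.5$(iii)$]{Z} carries an extra assumption. It is shown there that the assumption always holds if $\Ex[\exp(\nu_1s^{2/3}-s\int_0^1|\xi_\tau|\,d\tau)]$ is strictly increasing in $s$, and this monotonicity is conjectured. By Brownian scaling with $t=s^{2/3}$, the conjecture is the following statement.

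\begin{proposition}
The function $h(t):=e^{\nu_1t}\,\Ex[e^{-\int_0^t|\xi_\tau|\,d\tau}]$ is strictly increasing on $[0,+\infty)$.
\end{proposition}

\begin{proof}
The function $\psi(x):=\mathrm{Ai}(2^{1/3}|x|+z_1)$ is positive, even, strictly decreasing in $|x|$, and of class $C^2$. It solves $\frac12\psi''=(|x|-\nu_1)\psi$. Let $B$ be the diffusion with drift $\psi'/\psi$. It does not explode, because the drift points towards the origin. The Girsanov formula (\ref{girsanov}) below, with $U=-\ln\psi$, gives
\begin{equation*}
h(t,x):=\Ex_x\bigg[\frac{\psi(0)}{\psi(B_t)}\bigg]=\frac{\psi(0)}{\psi(x)}\,e^{\nu_1t}\,\Ex\Big[e^{-\int_0^t|x+\xi_\tau|\,d\tau}\Big].
\end{equation*}
This function is finite and even in $x$, and $h(t,0)=h(t)$.

Run independent copies $B$ and $B'$ from $0$ and from $x\ne0$, and let $\sigma$ be the first time at which $|B|=|B'|$. By the strong Markov property and evenness, the event $\sigma\le t$ contributes equally to $h(t,0)$ and $h(t,x)$. On the event $\sigma>t$ we have $|B_t|<|B'_t|$. This event has positive probability, since on $[0,t]$ the law of each copy is equivalent to that of a Brownian motion. Hence $h(t,x)>h(t)$ for all $x\ne0$. For $s>0$ we have $B_s\ne0$ almost surely, so $h(t+s)=\Ex_0[h(t,B_s)]>h(t)$.
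\end{proof}

\section{Conclusions}
\label{sec:concl}

Under (H1) and (H2), a reset functional behaves in one of three ways. If $\varpi\ge\varphi$ on $\Do$, it satisfies an LDP with the rate function $I$ of the complete cycles. If this inequality fails but $\Ki=\Ks$ on $\X$, it satisfies an LDP with the different rate function $J$. In all other cases it satisfies no LDP. Independent resetting excludes the second behavior, and reversibility together with (H3) also excludes the third.

Three points are not settled here. For $d\ge2$ we obtain the upper bound on all closed sets only when $0\in\Do$. Without (H2), the condition $\Ki=\Ks$ on $\X$ is only proved to be sufficient. When $\mu$ is infinite, Theorem \ref{th:rev} does not determine $g$ on $\D\setminus\Do$.

\appendix

\section{Proof of Lemma \ref{lem:renewal}}
\label{app:renewal}

The integral in part $(i)$ is $\sum_{n\ge0}a^n$ with $a:=\Ex[e^{\zeta S_1+k\cdot X_1}]$. We have $a<1$ by (\ref{phi}), since $\zeta<\varphi(k)$ and $S_1>0$.

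For part $(ii)$, let $\Lambda$ be the logarithmic moment generating function of $(S_1,X_1)$ and $\Lambda^\star$ its convex conjugate. The function $L(z):=\inf_{\gamma>0}\gamma\Lambda^\star(z/\gamma)$ on $\Rl^{1+d}$ is non-negative, proper, and convex. Its conjugate is $\sup_{\gamma>0}\gamma\Lambda$, which equals $0$ on the set
\begin{equation*}
\{\Lambda\le0\}=\big\{(\zeta,k):k\in\D,\ \zeta\le\varphi(k)\big\}
\end{equation*}
and $+\infty$ elsewhere. So $L^{\star\star}(\beta,x)=\Upsilon(\beta,x)$ for $\beta\ge0$. Now $L^{\star\star}$ is the lower semicontinuous hull of $L$ \cite[Theorem 12.2]{Rock}. If $\Upsilon(\beta,x)$ is finite, we can therefore find $\gamma>0$ and a point $z$ in $O:=(\beta-\epsilon,\beta+\epsilon)\times\Delta_{x,\epsilon}$ with $\gamma\Lambda^\star(z/\gamma)\le\Upsilon(\beta,x)+\epsilon$.

If $O'$ is a small ball around $z/\gamma$, then $nO'\subseteq tO$ for all large $t$. Cram\'er's lower bound holds without moment conditions \cite[Corollary 6.1.6]{DZ}, and it gives $\liminf_n\frac1n\ln\prob[(T_n,\Sigma_n)\in nO']\ge-\Lambda^\star(z/\gamma)$. This proves the claim.

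\section{Proof of Proposition \ref{prop:general}}
\label{app:prop}

On the event $T_n\le t$ we have $F_t=\Sigma_n+F'_{t-T_n}$. Here $F'$ is the copy of $F$ built from the cycles after the $n$th, and it is independent of $(T_n,\Sigma_n)$. In parts $(i)$ and $(ii)$ we fix $\delta>0$ and assume that the right-hand side is finite.

\subsection{Proof of part $(i)$}

We fill the last stretch of time with bounded cycles, as in \cite{Z2}. Choose $L$ so large that the event
\begin{equation*}
S_1\ge1/L,\qquad\|X_1\|\le L,\qquad\sup_{\tau<S_1}\|Y_{1,\tau}\|\le L
\end{equation*}
has a probability $p>0$. Apply Lemma \ref{lem:renewal}$(ii)$ with a small $\epsilon$ and $(\beta,x)=(1-\epsilon)(1,w)$, so that $\Upsilon(\beta,x)\le I(w)$. On the event of that lemma, $0<t-T_n<2\epsilon t$ and $\|\Sigma_n-wt\|\le\epsilon(1+\|w\|)t$.

Put $j:=\lfloor2\epsilon Lt\rfloor+1$. With probability $p^j$ the next $j$ cycles are all of the above kind. They then last longer than $2\epsilon t$, and $\|F'_{t-T_n}\|\le jL$. If $\epsilon(1+\|w\|+2L^2)<\delta$, we obtain
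\begin{equation*}
\liminf_{t\uparrow+\infty}\frac1t\ln\prob\big[F_t\in t\Delta_{w,\delta}\big]\ge-I(w)-\epsilon+2\epsilon L\ln p.
\end{equation*}
Let $\epsilon\downarrow0$ and then $\delta\downarrow0$.

\subsection{Proof of part $(ii)$}

Take $\epsilon<\alpha$ with $\epsilon(2+\|y\|)<\delta$, and apply Lemma \ref{lem:renewal}$(ii)$ with $(\beta,x)=(1-\alpha,w-\alpha y)$. On the event of that lemma, $u:=t-T_n$ satisfies $|u-\alpha t|<\epsilon t$ and $0<u\le t$. If also $F'_u\in u\Delta_{y,\epsilon}$, then $F_t\in t\Delta_{w,\delta}$. For all large $u$ we have $\prob[F_u\in u\Delta_{y,\epsilon}]\ge e^{-(\Ji(y)+\epsilon)u}$. Hence
\begin{equation*}
\liminf_{t\uparrow+\infty}\frac1t\ln\prob\big[F_t\in t\Delta_{w,\delta}\big]\ge-\Upsilon(1-\alpha,w-\alpha y)-\epsilon-(\alpha+\epsilon)(\Ji(y)+\epsilon).
\end{equation*}
Let $\epsilon\downarrow0$ and then $\delta\downarrow0$.

\subsection{Proof of part $(iii)$}

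Restricting the expectation to the event $F_t\in t\Delta_{w,\delta}$ and using part $(i)$, we see that the lower limit is at least $\sup_w\{k\cdot w-I(w)\}=-\varphi(k)$. If $\zeta<\varphi(k)\wedge\varpi(k)$, then (\ref{joint}) gives
\begin{equation*}
e^{\zeta t}\,\Ex\big[e^{k\cdot F_t}\big]=\int_{\{s\le t\}}e^{\zeta s+k\cdot x}\,e^{\zeta(t-s)}q_{t-s}(k)\,\Ren(ds,dx).
\end{equation*}
This is bounded in $t$ by Lemma \ref{lem:renewal}$(i)$, which proves the last inequality. Finally, $\Ex[e^{k\cdot F_t}]\ge q_t(k)$, and $\limsup_t\frac1t\ln q_t(k)=-\varpi(k)$ when $\varpi(k)>-\infty$. This proves the equality.

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

For $(\alpha,\eta)\in[0,1]\times\Rl^d$ we put
\begin{equation*}
\Psi(\alpha,\eta):=\begin{cases}\alpha\Ks(\eta/\alpha)&\text{if }\alpha>0,\\\Upsilon(0,\eta)&\text{if }\alpha=0,\end{cases}
\qquad\Phi_w(\alpha,\eta):=\Upsilon(1-\alpha,w-\eta)+\Psi(\alpha,\eta).
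\end{equation*}
Subadditivity gives $\Phi_w(0,\eta)\ge I(w)=\Phi_w(0,0)$. Thus $J(w)=\inf\Phi_w$. Moreover, $y\in\X$ if and only if $\Phi_y(\alpha,\eta)>\Ks(y)=\Phi_y(1,y)$ for all $(\alpha,\eta)\ne(1,y)$.

By (H1), each $k\in\Do$ admits a constant $c>0$ with $\varphi(k)>-c$ and $q_t(k)\le ce^{ct}$ for all $t\ge0$. Then (\ref{chernoff}) gives $\Psi(\alpha,\eta)\ge k\cdot\eta-c\alpha$. Since $\Psi(0,\eta)=\sup_{k\in\Do}k\cdot\eta$, the function $\Psi$ is lower semicontinuous at the points with $\alpha=0$. It is so at the other points because $\Ks$ is. Hence $\Phi_w(\alpha,\eta)$ is jointly lower semicontinuous in $(w,\alpha,\eta)$.

Fix any $k_o\in\Do$. Choose $r>0$ so small that the set $\mathcal N$ of the $2d$ points $k_o\pm r\sqrt d\,e_j$ lies in $\Do$, where the $e_j$ are the coordinate vectors. Then $\max_{k\in\mathcal N}k\cdot x\ge k_o\cdot x+r\|x\|$. With one constant $c$ valid for $k_o$ and all points of $\mathcal N$, we obtain
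\begin{equation}
\Upsilon(0,x)\ge k_o\cdot x+r\|x\|,\qquad\Phi_w(\alpha,\eta)\ge k_o\cdot w+r\|w-\eta\|+r\|\eta\|-c.
\label{coercive}
\end{equation}
In particular, $\Phi_w$ has compact level sets. The theorem rests on two lemmas.

\begin{lemma}
\label{lem:upper}
For every $w\in\Rl^d$ and every closed $\Gamma\subseteq[0,1]\times\Rl^d$,
\begin{equation*}
\lim_{\delta\downarrow0}\limsup_{t\uparrow+\infty}\frac1t\ln\prob\big[F_t\in t\Delta_{w,\delta},\ (A_t,H_t)\in t\Gamma\big]\le-\inf_\Gamma\Phi_w.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a real number $\lambda<\inf_\Gamma\Phi_w$. By (\ref{joint}) and Lemma \ref{lem:renewal}$(i)$,
\begin{equation*}
\Ex\big[e^{k_o\cdot F_t+r\|H_t\|}\big]\le\sum_{k\in\mathcal N}\int_{\{s\le t\}}e^{k_o\cdot x}q_{t-s}(k)\,\Ren(ds,dx)\le c'e^{ct}
\end{equation*}
for some constant $c'$. So there is $L$ such that $\prob[F_t\in t\Delta_{w,1},\,\|H_t\|>Lt]\le e^{-\lambda t}$ for large $t$. The part of $\Gamma$ where $\|\eta\|\le L$ is compact. It is therefore enough to find, for each $(\alpha,\eta)\in\Gamma$, a number $\epsilon>0$ such that for large $t$
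\begin{equation}
\prob\big[F_t\in t\Delta_{w,\epsilon},\ |A_t-\alpha t|<\epsilon t,\ H_t\in t\Delta_{\eta,\epsilon}\big]\le e^{-\lambda t}.
\label{local}
\end{equation}
Write $\lambda=a+b$ with $a<\Upsilon(1-\alpha,w-\eta)$ and $b<\Psi(\alpha,\eta)$. By (\ref{joint}), the probability in (\ref{local}) is at most
\begin{equation*}
\Ren\big(\{(s,x):|s-(1-\alpha)t|<\epsilon t,\ x\in t\Delta_{w-\eta,2\epsilon}\}\big)\ \sup_{u\ge0,\ |u-\alpha t|<\epsilon t}Q_u(t\Delta_{\eta,\epsilon}).
\end{equation*}

Choose $k\in\D$ and $\zeta<\varphi(k)$ with $k\cdot(w-\eta)+(1-\alpha)\zeta>a$. Lemma \ref{lem:renewal}$(i)$ and Markov's inequality bound the first factor by $e^{-at}$, for small $\epsilon$ and large $t$.

We now bound the second factor by $e^{-bt}$, again for small $\epsilon$ and large $t$. If $\alpha>0$, pick $b'$ with $b/\alpha<b'<\Ks(\eta/\alpha)$. There is $\delta'>0$ such that $Q_u(u\Delta_{\eta/\alpha,\delta'})\le e^{-b'u}$ for large $u$. For small $\epsilon$, the condition $|u-\alpha t|<\epsilon t$ implies $u\ge\alpha t/2$, $t\Delta_{\eta,\epsilon}\subseteq u\Delta_{\eta/\alpha,\delta'}$, and $b'u\ge bt$, as required. If $\alpha=0$, pick $k\in\Do$ with $k\cdot\eta>b$, and let $c_k$ be its constant. Then for $u<\epsilon t$
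\begin{equation*}
Q_u(t\Delta_{\eta,\epsilon})\le c_k\,e^{(c_k\epsilon+\epsilon\|k\|-k\cdot\eta)t},
\end{equation*}
which again suffices.
\end{proof}

\begin{lemma}
\label{lem:critical}
If $J(w)<I(w)$, then $J(w)=\Upsilon(1-\alpha,w-\alpha y)+\alpha\Ks(y)$ for some $\alpha\in(0,1]$ and some $y\in\X$.
\end{lemma}

\begin{proof}
The minimizers of $\Phi_w$ form a non-empty compact set, and none of them has first coordinate $0$. Let $\alpha>0$ be their smallest first coordinate. Among the minimizers of the form $(\alpha,\alpha y)$, choose one that minimizes the lower semicontinuous function $\Ks(y)-k_o\cdot y$. Note that $\Ks(y)$ is finite.

To show that $y\in\X$, suppose that $\Phi_y(\alpha',\eta')\le\Ks(y)$. Homogeneity and subadditivity of $\Upsilon$ give
\begin{equation*}
\Phi_w(\alpha\alpha',\alpha\eta')\le\Upsilon(1-\alpha,w-\alpha y)+\alpha\Phi_y(\alpha',\eta')\le J(w).
\end{equation*}
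So $(\alpha\alpha',\alpha\eta')$ is a minimizer, and the choice of $\alpha$ forces $\alpha'=1$. Then $\Ks(y)\ge\Upsilon(0,y-\eta')+\Ks(\eta')$, and (\ref{coercive}) yields
\begin{equation*}
\Ks(y)-k_o\cdot y\ge\Ks(\eta')-k_o\cdot\eta'+r\|y-\eta'\|.
\end{equation*}
The choice of $y$ now forces $\eta'=y$.
\end{proof}

\subsection{Proof of part $(i)$}

By (\ref{coercive}), the minimizers of $\Phi_w$ stay bounded when $w$ and $J(w)$ stay bounded. Joint lower semicontinuity then makes $J$ lower semicontinuous. If $0\in\Do$, the choice $k_o=0$ gives $J(w)\ge r\|w\|-c$, so $J$ is good. Lemma \ref{lem:upper} with $\Gamma=[0,1]\times\Rl^d$ gives $\Js\ge J$, which is the upper bound on compact sets.

By (H1) and Proposition \ref{prop:general}$(iii)$, $\Ex[e^{k\cdot F_t}]$ grows at most exponentially for $k\in\Do$. If $0\in\Do$, then $F_t/t$ is exponentially tight and the upper bound extends to closed sets.

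Suppose that $d=1$ and $0\notin\Do$. By symmetry we may assume that $\D\subseteq[0,+\infty)$. Then $I$ is non-decreasing and $\inf I=\varphi(0)=0$. Since $0\le J\le I$, we get $J(w)\to0$ as $w\downarrow-\infty$. The upper bound is thus trivial on sets that are unbounded below. On closed sets that are bounded below it follows from the compact case, because Chernoff's bound with a positive $k\in\Do$ gives $\lim_{L\uparrow+\infty}\limsup_t\frac1t\ln\prob[F_t>Lt]=-\infty$.

\subsection{Proof of part $(ii)$}

Under a weak LDP we have $\Ji=\Js\le\Ks$. Parts $(i)$ and $(ii)$ of Proposition \ref{prop:general} then give $\Ji\le J$. We have just proved that $\Js\ge J$.

\subsection{Proof of part $(iii)$}

Suppose that $\varpi\ge\varphi$ on $\Do$. Then $\Ks\ge I$ by (\ref{chernoff}), and subadditivity gives $J=I$. Hence $\Ji\le I=J\le\Js$, and the weak LDP holds with rate function $I$.

Conversely, suppose that it holds. Then $\Ks\ge\Js=I$, so $k_o\cdot y-\Ks(y)\le-\varphi(k_o)$ for all $y$. Covering the ball $\|y\|\le L$ by finitely many small balls, we get
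\begin{equation*}
\limsup_{t\uparrow+\infty}\frac1t\ln\int_{\{\|\eta\|\le Lt\}}e^{k_o\cdot\eta}\,Q_t(d\eta)\le-\varphi(k_o).
\end{equation*}
The integral over $\|\eta\|>Lt$ is at most $e^{-rLt}\sum_{k\in\mathcal N}q_t(k)\le2dc\,e^{(c-rL)t}$. Taking $L$ large gives $\limsup_t\frac1t\ln q_t(k_o)\le-\varphi(k_o)$. By (H1), this means that $\varpi(k_o)\ge\varphi(k_o)$. The point $k_o\in\Do$ was arbitrary.

\subsection{Proof of part $(iv)$}

Assume that $\Ki=\Ks$ on $\X$. It suffices to prove that $\Ji(w)\le J(w)$ for all $w$. If $J(w)=I(w)$, this is Proposition \ref{prop:general}$(i)$. Otherwise, take $\alpha$ and $y$ from Lemma \ref{lem:critical}. Then $\Ji(y)\le\Ki(y)=\Ks(y)$, and Proposition \ref{prop:general}$(ii)$ concludes.

Conversely, assume (H2) and a weak LDP. Fix $y\in\X$ and put $\kappa:=\Ks(y)<+\infty$, so that $\Ji(y)=\Js(y)\le\kappa$. For $\delta\in(0,1/2)$, let $\Gamma$ be the complement of $(1-\delta,1]\times\Delta_{y,\delta}$ in $[0,1]\times\Rl^d$. This set is closed and does not contain $(1,y)$. As $\Phi_y$ has compact level sets, $\inf_\Gamma\Phi_y>\kappa$. By Lemma \ref{lem:upper}, the event $(A_t,H_t)\in t\Gamma$ makes an exponentially negligible contribution to $\prob[F_t\in t\Delta_{y,\delta'}]$ when $\delta'$ is small. Therefore
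\begin{equation*}
\prob\big[A_t>(1-\delta)t,\ H_t\in t\Delta_{y,\delta}\big]\ge e^{-\kappa t-o(t)}.
\end{equation*}
Lemma \ref{lem:renewal}$(i)$ with $k=0$ gives $\Ren([0,t]\times\Rl^d)=e^{o(t)}$. With $t':=(1-\delta)t$, formula (\ref{joint}) then yields
\begin{equation}
\sup_{u\in[t',t]}Q_u(t\Delta_{y,\delta})\ge e^{-\kappa t-o(t)}.
\label{somewhere}
\end{equation}

Fix $\epsilon>0$. For small $\delta$ we have $t\Delta_{y,\delta}\subseteq t'\Delta_{y,\epsilon}$ and $t\le(1+2\delta)t'$. Hence, for $u\in[t',t]$,
\begin{equation*}
Q_u(t\Delta_{y,\delta})\le Q_{t'}(t'\Delta_{y,2\epsilon})+\prob\big[S_1>u,\ \|Y_{1,u}-Y_{1,t'}\|\ge\epsilon t'\big].
\end{equation*}
By (H2), if $\delta$ is small enough, then the last term is at most $e^{-(2\kappa+1)t'}$ for large $t$, uniformly in $u$. This is negligible compared with (\ref{somewhere}). Consequently
\begin{equation*}
\liminf_{t'\uparrow+\infty}\frac1{t'}\ln Q_{t'}(t'\Delta_{y,2\epsilon})\ge-\frac{\kappa}{1-\delta}.
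\end{equation*}
Letting $\delta\downarrow0$ and then $\epsilon\downarrow0$, we obtain $\Ki(y)\le\Ks(y)$.

\section{Proof of Corollary \ref{cor:indep}}
\label{app:cor}

We first show that $\Ki\ge I$. Let $b>\Ki(y)$, $\delta>0$, and $k\in\D$, and put $a:=\varphi(k)+k\cdot y-\delta\|k\|-b$. By independence, $\prob[S_1>s]\,\prob[Y_{1,s}\in s\Delta_{y,\delta}]\ge e^{-bs}$ for all large $s$. If $a>0$, then (\ref{phi}) would give, for large $t$,
\begin{equation*}
1\ge\int_{(t,+\infty)}\frac{e^{as}}{\prob[S_1>s]}\,\prob[S_1\in ds]\ge e^{at},
\end{equation*}
which is absurd. So $a\le0$, and $I(y)\le\Ki(y)$ follows.

Thus $\Ks<I\le\Ki$ on $\X$. If a weak LDP holds, then Theorem \ref{th:main}$(iv)$ forces $\X=\emptyset$. Lemma \ref{lem:critical} then gives $J=I$, and parts $(ii)$ and $(iii)$ of the theorem give $\varpi\ge\varphi$ on $\Do$. The converse is part $(iii)$.

Finally, let $\|f\|\le c$. If $\ell=+\infty$, then $\varpi\equiv+\infty$. If $0<\ell<+\infty$ and $\delta>0$, then $\prob[t<S_1\le(1+\delta)t]\ge\frac12\prob[S_1>t]$ for large $t$. Restricting (\ref{phi}) to this event, we get
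\begin{equation*}
1\ge\tfrac12\,e^{\varphi(k)t-\delta(|\varphi(k)|+c\|k\|)t}\,q_t(k).
\end{equation*}
Since $\delta$ is arbitrary and $q_t(k)$ is locally bounded, $\varpi(k)\ge\varphi(k)$.

\section{Proof of Theorem \ref{th:rev}}
\label{app:rev}

Let $B$ be a reversible process. We write $P^V_tv(x):=\Ex_x[e^{\int_0^tV(B_\tau)\,d\tau}v(B_t)]$, and we denote the scalar product and the norm of $L^2(\mu)$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$.

\begin{lemma}
\label{lem:FK}
Let $u,v\in L^2(\mu)$ be non-negative. Let $V$ be a Borel function that is locally integrable along almost every path started from the measure $u\mu$. Then
\begin{equation*}
\langle u,P^V_tv\rangle\le\|u\|_2\|v\|_2+\langle u,P^V_sv\rangle\qquad(0\le t\le s).
\end{equation*}
\end{lemma}

\begin{proof}
Assume first that $V$ is bounded. By the Dyson expansion, $P^V_t$ is a strongly continuous self-adjoint semigroup. Fix a time step $h>0$, let $P(x,dy)$ be the kernel of $P^V_h$, and put $a_n:=\langle u,P^nv\rangle$. We claim that for $n\ge1$
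\begin{equation}
a_n^{n+2}\le\|u\|_2^2\,\|v\|_2^2\,a_{n+2}^n.
\label{saglam}
\end{equation}
On a countable space this is Theorem 1.3 of Sa\u{g}lam \cite{Saglam}, which settled a conjecture of Blakley and Dixon. We adapt his argument to a general space, with H\"older's inequality in place of relative entropy.

Suppose that $a_n>0$, and consider on $E^{n+1}$ the probability measure
\begin{equation*}
a_n^{-1}\,u(x_0)\,\mu(dx_0)\,P(x_0,dx_1)\cdots P(x_{n-1},dx_n)\,v(x_n),
\end{equation*}
with expectation $\mathbf E$. Put $u_j:=P^ju$ and $v_j:=P^{n-j}v$. By symmetry, $x_j$ has the law $a_n^{-1}u_jv_j\mu$, and $(x_{j-1},x_j)$ has the law $a_n^{-1}u_{j-1}(x)\mu(dx)P(x,dy)v_j(y)$. Hence $\rho_j:=u_j(x_j)/v_j(x_j)$ is almost surely positive and finite, and
\begin{equation*}
\mathbf E[\rho_0]\le\frac{\|u\|_2^2}{a_n},\qquad
\mathbf E\bigg[\frac{\rho_j}{\rho_{j-1}}\bigg]\le\frac{\langle v_{j-1},Pu_j\rangle}{a_n}=\frac{a_{n+2}}{a_n},\qquad
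\mathbf E\bigg[\frac1{\rho_n}\bigg]\le\frac{\|v\|_2^2}{a_n},
\end{equation*}
for $1\le j\le n$. The product of these $n+2$ random variables is $1$. By H\"older's inequality the product of their expectations is at least $1$, which is (\ref{saglam}).

If $a_n>\|u\|_2\|v\|_2$, then (\ref{saglam}) gives $a_{n+2}\ge a_n$, and by induction $a_{n+2j}\ge a_n$ for all $j\ge0$. So in every case $a_n\le\|u\|_2\|v\|_2+a_{n+2j}$. When $t>0$ and $s/t$ is rational, choose $h$ so that $t/h$ and $s/h$ are even integers. This proves the lemma for such times, and continuity extends it to all $0\le t\le s$.

For a general $V$, apply the result to $(V\vee(-i))\wedge j$. Let $i\uparrow\infty$ by dominated convergence, and then $j\uparrow\infty$ by monotone convergence.
\end{proof}

A point mass has no density with respect to the Lebesgue measure. We handle this case by stopping on a sphere of random radius.

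\begin{lemma}
\label{lem:point}
Let $\xi$ be a Brownian motion in $\Rl^m$ started from the origin. Let $V$ and $v\ge0$ be locally bounded Borel functions with $v\in L^2(dx)$, and put $G_t:=\Ex[e^{\int_0^tV(\xi_\tau)\,d\tau}v(\xi_t)]$. There is a finite constant $c$ such that $G_t\le c+G_s$ for all $0\le t\le s$.
\end{lemma}

\begin{proof}
The exit time $\sigma_1$ of $\xi$ from the unit ball is a sum of independent exponential variables with rates $\lambda_1<\lambda_2<\cdots$, where $\sum_n\lambda_n^{-1}<+\infty$ \cite{CT,Kent}. The sum $\sigma'$ of all terms but the first has $\Ex[e^{\lambda_1\sigma'}]<+\infty$. So $\sigma_1$ has a density bounded by $\lambda_1\Ex[e^{\lambda_1\sigma'}]e^{-\lambda_1\tau}$.

Put $M:=\sup_{\|x\|\le1}|V(x)|$, and choose $\rho\in(0,1/2]$ with $\lambda:=\lambda_1/(4\rho^2)>M$. Let $R$ be uniform on $[\rho,2\rho]$ and independent of $\xi$, and let $\sigma$ be the exit time from the ball of radius $R$. By scaling and rotation invariance, $(\sigma,\xi_\sigma)$ is distributed as $(R^2\sigma_1,R\Theta)$. Here $\Theta$ is uniform on the unit sphere, and $R$, $\sigma_1$, $\Theta$ are independent. Thus $(\sigma,\xi_\sigma)$ has a joint density bounded by $c_1e^{-\lambda\tau}\one_{\{\|y\|\le1\}}$ for some constant $c_1$.

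It follows that the measure $\Ex[e^{\int_0^\sigma V(\xi_\tau)\,d\tau};\,(\sigma,\xi_\sigma)\in\cdot\,]$ has a density
\begin{equation*}
u_\tau(y)\le c_1e^{-(\lambda-M)\tau}\one_{\{\|y\|\le1\}},
\end{equation*}
so that $\int_0^\infty\|u_\tau\|_2\,d\tau<+\infty$. The strong Markov property gives
\begin{equation*}
G_t=\Ex\Big[e^{\int_0^tV(\xi_\tau)\,d\tau}v(\xi_t);\,\sigma>t\Big]+\int_0^t\langle u_\tau,P^V_{t-\tau}v\rangle\,d\tau.
\end{equation*}
The first term is at most $e^{Mt}\,\prob[\sigma>t]\sup_{\|x\|\le1}v(x)$, which is bounded in $t$. By Lemma \ref{lem:FK} for the Lebesgue measure, the second term is at most
\begin{equation*}
\|v\|_2\int_0^\infty\|u_\tau\|_2\,d\tau+\int_0^t\langle u_\tau,P^V_{s-\tau}v\rangle\,d\tau.
\end{equation*}
The last integral does not exceed $G_s$, by the same decomposition at the time $s$.
\end{proof}

In setting (b), apply Girsanov's theorem up to the exit times from large balls, and then It\^o's formula. This shows that on $[0,t]$ the law of the diffusion started from $x$ has the density
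\begin{equation}
\exp\bigg\{U(x)-U(\xi_t)+\frac12\int_0^t\big(\Delta U-\|\nabla U\|^2\big)(\xi_\tau)\,d\tau\bigg\}
\label{girsanov}
\end{equation}
with respect to that of a Brownian motion $\xi$ started from $x$.

\subsection{Proof of part $(i)$}

Fix $k\in\D$, $\theta\in(0,1)$, and $\epsilon>0$. Take $v$ from (H3) with $p:=\theta/(1-\theta)$, and put
\begin{equation*}
V:=k\cdot f+\varphi(k),\qquad G_t:=\Ex\Big[e^{\int_0^tV(B_{1,\tau})\,d\tau}v(B_{1,t})\Big].
\end{equation*}
There is a constant $c$ such that $G_t\le c+G_s$ for all $0\le t\le s$. In setting (a) this is Lemma \ref{lem:FK}. In setting (b) it follows from (\ref{girsanov}) and Lemma \ref{lem:point}, applied to the functions $V+\frac12(\Delta U-\|\nabla U\|^2)$ and $ve^{U(0)-U}$. Both are locally bounded, and the second lies in $L^2(dx)$ because $v\in L^2(\mu)$.

We integrate this inequality over $s>t$ against the law of $S_1$. Independence, the bound $v\le1$, and (\ref{phi}) give
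\begin{equation}
G_t\,\prob[S_1>t]\le c+\Ex\big[e^{\varphi(k)S_1+k\cdot X_1}\big]\le c+1\qquad(t\ge0).
\label{key}
\end{equation}
By H\"older's inequality,
\begin{align*}
e^{\theta\varphi(k)t}q_t(\theta k)&=\prob[S_1>t]\,\Ex\Big[e^{\theta\int_0^tV(B_{1,\tau})\,d\tau}\Big]\\
&\le\prob[S_1>t]\,G_t^\theta\,\Ex\big[v(B_{1,t})^{-p}\big]^{1-\theta}\le(c+1)^\theta\,\Ex\big[v(B_{1,t})^{-p}\big]^{1-\theta}.
\end{align*}
By (H3), the right-hand side is at most a constant times $e^{\epsilon t}$. Since $\epsilon$ is arbitrary,
\begin{equation}
\varpi(\theta k)\ge\theta\varphi(k)\qquad(k\in\D,\ 0<\theta<1).
\label{theta}
\end{equation}

Concavity gives $\varphi(\theta k)\ge\theta\varphi(k)$ as well. Proposition \ref{prop:general}$(iii)$ and Chernoff's bound then yield $\Js(w)\ge\theta(k\cdot w+\varphi(k))$ for all such $k$ and $\theta$. Hence $\Js\ge I\ge\Ji$, which is the weak LDP with rate function $I$.

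If $k\in\Do$, then $k/\theta\in\Do$ for $\theta$ close to $1$, and (\ref{theta}) gives $\varpi(k)\ge\theta\varphi(k/\theta)$. As $\varphi$ is continuous on $\Do$, we conclude that
\begin{equation}
\varpi\ge\varphi\quad\text{on }\Do.
\label{interior}
\end{equation}
So (H1) holds whenever $\Do\ne\emptyset$, and Theorem \ref{th:main} makes the LDP full if $d=1$ or $0\in\Do$. In the remaining case, $d=1$ and $\Do=\emptyset$, we have $I\equiv0$ and the upper bound is trivial.

\subsection{Proof of part $(ii)$}

By Proposition \ref{prop:general}$(iii)$, $g(k)=-\varphi(k)$ wherever $\varpi(k)\ge\varphi(k)$. This inequality is trivial outside $\D$, and it holds on $\Do$ by (\ref{interior}). If $\mu$ is finite, we may take $v=1$ in (\ref{key}). That bound then reads $e^{\varphi(k)t}q_t(k)\le c+1$, so the inequality holds on the whole of $\D$.

\end{document}
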